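\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb,esint,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\N}{\mathcal N}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Sing}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\title{Noncollapsing and bounded entropy for ancient Ricci flows without a Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Zhang \cite{Z2} proved Perelman's assertion that noncollapsing and bounded entropy are equivalent for ancient Ricci flows with bounded nonnegative curvature operator. Ma and Zhang \cite{MZ} reduced the hypothesis to $|\Rm|\le CR$ together with a consequence of Hamilton's Harnack inequality. We remove the Harnack hypothesis. We also prove the equivalence for all ancient flows with nonnegative Ricci curvature, and for all noncompact ancient flows of dimension four. For an arbitrary ancient flow, we show that the entropy is unbounded exactly when a limit of the flow has a compact Ricci flat factor. Finally, if the scalar curvature in the definition of noncollapsing is replaced by its averages, the equivalence holds with no hypothesis on the curvature sign, and with the optimal dependence between the constants.

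\tableofcontents

\section{Introduction}

In this paper an \emph{ancient flow} is a complete connected Ricci flow $(M^n,g_t)_{t\le0}$ whose curvature is bounded on each compact time interval. It is \emph{weakly $\kappa$-noncollapsed} if $|B_t(x,r)|\ge\kappa r^n$ whenever $|\Rm|\le r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$. It is \emph{strongly $\kappa$-noncollapsed} if the same conclusion holds whenever $R(\cdot,t)\le r^{-2}$ on $B_t(x,r)$. All scales $r>0$ are allowed. We write $\bar W\in[-\infty,0]$ for the asymptotic entropy, defined in (\ref{eq:W}).

Bounded entropy always implies strong noncollapsing \cite[Theorem 6.1]{B1}, and hence weak noncollapsing. Perelman \cite[11.1]{P} stated the converse for bounded nonnegative curvature operator. Zhang \cite{Z1,Z2} proved the equivalence in that setting, and observed that a general statement would have to use the strong notion. The most general form known to us is due to Ma and Zhang \cite{MZ}. They assume
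\begin{equation}\label{eq:MZ}
|\Rm|\le CR\qquad\text{and}\qquad |\nabla\ell|^2+R\le C\ell/\tau,
\end{equation}
where $\ell$ is the reduced distance. Related results cover flows with a local Type I bound \cite{CMZ1} and certain cohomogeneity one steady solitons \cite{DW}. The proofs in \cite{Z2,MZ} bound the curvature where the conjugate heat kernel is concentrated and then pass to a smooth asymptotic shrinker. We have no such bound in the following theorem.

\begin{theorem}\label{thm:main}
Let $(M^n,g_t)$ be an ancient flow satisfying one of the conditions
\begin{enumerate}
\item[\rm(A)] $\Ric\ge-\lambda Rg$ for a constant $\lambda\ge0$ with $(n-4)\lambda<1$;
\item[\rm(B)] $|\Rm|\le\Lambda R$ for a constant $\Lambda$.
\end{enumerate}
Then the flow is strongly noncollapsed if and only if $\bar W>-\infty$. More precisely, strong $\kappa$-noncollapsing implies $\bar W\ge-C$, where $C$ depends only on $n$, $\kappa$, and $\lambda$ or $\Lambda$. Under {\rm(B)}, weak $\kappa$-noncollapsing suffices.
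\end{theorem}

Case (B) says that the second assumption in (\ref{eq:MZ}) is unnecessary. It includes nonnegative sectional curvature. Case (A) includes $\Ric\ge0$ in every dimension, so the entropy hypothesis in the recent study \cite{DWZ} of such flows is equivalent to Perelman's condition. In dimension four, noncompactness can replace all curvature conditions.

\begin{theorem}\label{thm:four}
For an ancient flow on a noncompact four-manifold, weak noncollapsing, strong noncollapsing, and $\bar W>-\infty$ are equivalent. Weak $\kappa$-noncollapsing implies $\bar W\ge-C(\kappa)$.
\end{theorem}

For instance, every noncollapsed noncompact four-dimensional steady soliton with bounded curvature has bounded entropy. The static flows on $K3\times\R^k$, $k\ge0$, are weakly noncollapsed and have $\bar W=-\infty$. Thus Theorem \ref{thm:four} needs both noncompactness and the restriction on the dimension, and case (A) needs the strong notion. The next theorem shows that these examples exhibit the only obstruction. A \emph{Ricci flat limit} is a possibly singular static limit of rescalings of the flow; see Proposition \ref{prop:limit}.

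\begin{theorem}\label{thm:structure}
An ancient flow has $\bar W=-\infty$ if and only if it has a Ricci flat limit $\R^{n-m}\times Y^m$ with $Y$ compact and $m\ge1$. If the flow is weakly noncollapsed, then $m\ge4$ and $Y$ is not a flat manifold. If it is strongly noncollapsed, then $Y$ is singular.
\end{theorem}

Our last result holds for every ancient flow. Let $\kappa_*\ge0$ be the largest constant such that $|B_t(x,r)|\ge\kappa_*r^n$ whenever
\begin{equation}\label{eq:mean}
\fint_{B_t(x,s)}R\,dg_t\le r^{-2}\qquad\text{for all }s\in(0,r].
\end{equation}
This is strong noncollapsing with a maximal function in place of the supremum of $R$. Topping \cite{T} used a maximal function of $R$ in the direction from entropy to volume.

\begin{theorem}\label{thm:mean}
Every ancient flow satisfies $C(n)^{-1}e^{\bar W}\le\kappa_*\le C(n)e^{\bar W}$.
\end{theorem}

We do not decide whether strong noncollapsing alone implies bounded entropy when $n\ge5$, or when $M$ is a closed four-manifold. By Theorem \ref{thm:structure}, a counterexample must have a limit with a singular compact Ricci flat factor.

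The idea of the proofs is as follows. If the entropy is very negative, Bamler's theory \cite{B1,B2,B3} gives a Ricci flat limit containing a ball of very small volume. This does not yet contradict noncollapsing, since the scalar curvature of the flows might be large near the singular set of the limit. We exclude this under (A) or (B). Dividing the curvature by a small number and passing to the limit gives a solution of a linear equation, and the Bianchi identity prevents that solution from having a pole along the singular set. The argument uses Federer's dimension reduction, an identity of Pohozaev type, and Perelman's point picking.

Section 2 recalls the known results that we need. Section 3 studies Ricci flat limits. Section 4 proves the scalar curvature estimate, and Section 5 proves the four theorems.

\section{Preliminaries}

An ancient flow has $R\ge0$. For a space-time point $p$ we write $t(p)$ for its time and $d\nu_{p;s}=K(p;\cdot,s)\,dg_s$ for its conjugate heat kernel measure. If $K(p;\cdot,t(p)-\tau)=(4\pi\tau)^{-n/2}e^{-f}$, the Nash entropy is $\N_p(\tau)=\int f\,d\nu_{p;t(p)-\tau}-\frac n2$. It is the average over $[0,\tau]$ of Perelman's pointed entropy $W_p$, so
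\begin{equation}\label{eq:W}
\bar W:=\lim_{\tau\to\infty}W_p(\tau)=\lim_{\tau\to\infty}\N_p(\tau).
\end{equation}
This limit is independent of $p$ by (\ref{eq:N}) below. For $s\le\min\{t(p),t(q)\}$, let $D_s(p,q)$ be the $W_1$-distance between $\nu_{p;s}$ and $\nu_{q;s}$ with respect to $g_s$.

A bounded solution of $\Box u=(\partial_t-\Delta)u=0$ satisfies $u(p)=\int u\,d\nu_{p;s}$. If $u\ge0$ has compactly supported initial data, then $\frac d{dt}\int u\,dg_t=-\int Ru\,dg_t$. Since $\Box R=2|\Ric|^2$,
\begin{equation}\label{eq:R}
R(p)=\int R\,d\nu_{p;s}+2\int_s^{t(p)}\!\!\int|\Ric|^2\,d\nu_{p;t}\,dt .
\end{equation}

The results of \cite{B1,B2,B3} hold for our class of flows by \cite[Appendix A]{B4}. In the next two lemmas $C$ depends only on $n$.

\begin{lemma}[Bamler \cite{B1}, Hein--Naber \cite{HN}]\label{lem:basic}
Let $\tau=t(p)-s>0$.
\begin{enumerate}[(a)]
\item $D_s(p,q)$ is nondecreasing in $s$. There is a \emph{center} $z$ with $\int d_s(z,\cdot)^2d\nu_{p;s}\le H_n\tau$, where $H_n$ is dimensional. Hence every set of $\nu_{p;s}$-measure at least $a$ contains a point $y$ with $D_s(p,(y,s))\le C\sqrt{\tau/a}$.
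\item $\N_p(0+)=0$, $-\frac n{2\tau}\le\N_p'(\tau)\le0$, and $\int R\,d\nu_{p;s}\le\frac n{2\tau}$. For $s<s'\le\min\{t(p),t(q)\}$,
\begin{equation}\label{eq:N}
\N_p(t(p)-s)-\N_q(t(q)-s)\le\sqrt{\frac n{2(s'-s)}}\,D_{s'}(p,q)+\frac n2\log\frac{t(q)-s}{s'-s}.
\end{equation}
\item $K(p;\cdot,s)\le Ce^{-\N_p(\tau)}\tau^{-n/2}$ and $|B_t(x,r)|\le Ce^{\N_{x,t}(r^2)}r^n$.
\item Let $0\le u\le1$ solve the heat equation from time $s$ on. If $u(p)\ge a>0$ and $D_{s'}(p,q)\le A\sqrt{s'-s}$ for some $s'>s$, then $u(q)\ge c(a,A)>0$.
\item $\int\chi^2d\nu_{p;s}-\big(\int\chi\,d\nu_{p;s}\big)^2\le2\tau\int|\nabla\chi|^2d\nu_{p;s}$ for $\chi\in C_c^\infty(M)$.
\end{enumerate}
\end{lemma}

Part (d) follows from \cite[Theorem 4.1]{B1}, which says that $\Phi^{-1}(u(\cdot,s'))$ is $(s'-s)^{-1/2}$-Lipschitz, where $\Phi$ is a Gaussian distribution function. Indeed, consider an optimal coupling of $\nu_{p;s'}$ and $\nu_{q;s'}$. With probability at least $a/4$, the first point has $u\ge a/2$ and the two points are within distance $4a^{-1}A\sqrt{s'-s}$.

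\begin{lemma}[Chan--Ma--Zhang \cite{CMZ2}]\label{lem:sobolev}
If $\varphi$ is Lipschitz, vanishes outside $B_t(x,r)$, and has $\int\varphi^2dg_t=1$, then
\[
\int\Big(r^2(4|\nabla\varphi|^2+R\varphi^2)-\varphi^2\log\varphi^2\Big)dg_t-n\log r\ge\N_{x,t}(r^2)-C.
\]
\end{lemma}

The next statement combines \cite[Sections 6, 7, 9]{B2} with \cite[Sections 2.1, 2.2 and Theorem 2.16]{B3}. The limit is static because, by (\ref{eq:R}), the weighted space-time integral of $|\Ric|^2$ tends to zero.

\begin{proposition}[Bamler]\label{prop:limit}
Let $(M_i^n,g_{i,t})$ be ancient flows, with points $p_i$ such that
\begin{equation}\label{eq:seq}
t(p_i)=0,\qquad \inf_i\N_{p_i}(1)>-\infty,\qquad R(p_i)\to0.
\end{equation}
A subsequence $\mathbb F$-converges to a static metric flow $X\times(-\infty,0)$ with the following properties.
\begin{enumerate}[(a)]
\item $X$ is locally compact and is the metric completion of a connected Ricci flat $n$-manifold $(\Reg,g)$. The closed set $\Sing=X\setminus\Reg$ has Hausdorff dimension at most $n-4$.
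\item There are embeddings $\psi_i$ of an exhaustion of $\Reg$ into $M_i$ such that $\psi_i^*g_{i,t}\to g$ and $K(p_i;\psi_i(\cdot),t)\to v$ locally smoothly on $\Reg\times(-\infty,0)$. Here $v>0$ and $\int v(\cdot,t)\,dg=1$.
\item A bounded solution of the heat equation on $\Reg$ is the heat flow of its initial data. The heat flow does not increase Lipschitz constants.
\item If $y\in\Reg$ and $t<0$, the flows based at $(\psi_i(y),t)$ converge to the same space, and their conjugate heat kernels converge to the heat kernel based at $y$.
\item There is $\varepsilon_n>0$ such that $x\in\Reg$ if and only if $\N_x(0+)\ge-\varepsilon_n$.
\end{enumerate}
\end{proposition}

We have taken $\psi_i$ independent of time, which is possible because the limit is static. If the $M_i$ are parabolic rescalings and time translates of members of a family $\F$, we call $X$ a \emph{Ricci flat limit} of $\F$. We write $\X=\X(\F)$ for the set of these limits. It is invariant under scaling. By Lemma \ref{lem:basic}(c), for $y\in\Reg$ we have
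\begin{equation}\label{eq:vol}
|B(y,r)|\le Cr^n\liminf_{i\to\infty}\exp\N_{\psi_i(y),-1}(r^2)\le Cr^n.
\end{equation}

We also use the standard theory of $\mathrm{RCD}(0,n)$ spaces with measure $\mathcal H^n$. This includes the Bishop--Gromov inequality, the splitting theorem \cite{G}, and compactness with volume convergence \cite{DG}. Tangent cones are metric cones \cite{DG}. The heat kernel $K_X$ has two-sided Gaussian bounds and a Gaussian gradient bound \cite{JLZ}, and it converges along convergent sequences of spaces \cite{AHT}. There are cutoff functions $\xi$ for $B(x,r)\subset B(x,2r)$ with $r|\nabla\xi|+r^2|\Delta\xi|\le C(n)$ \cite{MN}.

\section{Ricci flat limits}

We first check that this theory applies. Arguments of the same kind appear in \cite{H}, and the RCD property of tangent shrinkers is used in \cite{LW}.

\begin{lemma}\label{lem:RCD}
Every $X\in\X$ is an $\mathrm{RCD}(0,n)$ space with measure $\mathcal H^n$. Its heat flow is the minimal heat semigroup $P_t$ of $\Reg$, and $C_c^\infty(\Reg)$ is dense in $W^{1,2}(X)$.
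\end{lemma}

\begin{proof}
By Proposition \ref{prop:limit}(c), bounded solutions on $\Reg$ are unique, so $\Reg$ is stochastically complete. Therefore $C_c^\infty(\Reg)$ is dense in $W^{1,2}(\Reg)$ \cite{GM}. It follows that $W^{1,2}(X)=W^{1,2}(\Reg)$ and that $P_t$ is the heat flow of the Cheeger energy. A function with $|\nabla u|\le1$ is $1$-Lipschitz by Proposition \ref{prop:limit}(a), and the volume growth is polynomial by (\ref{eq:vol}).

Let $u=P_tu_0$ with $u_0\in C_c^\infty(\Reg)$. The function $|\nabla u|^2+\frac{2t}n(\Delta u)^2$ is a subsolution of the heat equation by Bochner's formula. It is bounded for bounded $t$, by Proposition \ref{prop:limit}(c) and $\Delta u=P_t\Delta u_0$. Stochastic completeness gives
\[
|\nabla P_tu_0|^2+\tfrac{2t}n(\Delta P_tu_0)^2\le P_t|\nabla u_0|^2 .
\]
This extends to $W^{1,2}(X)$ by density, and implies $\mathrm{RCD}(0,n)$ by \cite{EKS}.
\end{proof}

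On a cone, the Nash entropy at the vertex is the logarithm of the volume density. So Proposition \ref{prop:limit}(e) says that the regular points are those whose density is close to $1$.

\begin{lemma}\label{lem:closed}
If $X_j\in\X$ and $|B(x_j,1)|\ge c>0$, then a subsequence of $(X_j,x_j)$ converges in the pointed Gromov--Hausdorff sense to a member of $\X$. The convergence is smooth on the regular part of the limit. In particular, tangent cones of members of $\X$ belong to $\X$.
\end{lemma}

\begin{proof}
We may assume that $x_j$ is regular and that $(X_j,x_j)$ converges to an $\mathrm{RCD}(0,n)$ space $X$. By Proposition \ref{prop:limit}(d) and (\ref{eq:vol}), the flow on $X_j$ based at $x_j$ is a limit of flows satisfying (\ref{eq:seq}), with an entropy bound independent of $j$. A diagonal sequence converges to some $X'\in\X$, which is also the $\mathbb F$-limit of the $X_j$. Along a subsequence and for almost every $\tau$, the spaces $X_j$ with the measures $K_{X_j}(x_j,\cdot,\tau)$ therefore converge to $X'$ in the Gromov--Wasserstein sense. They also converge to $X$, by the convergence of heat kernels. The limit measures have full support, so $X$ and $X'$ are isometric.

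Near a regular point of $X$, small balls in $X_j$ have almost Euclidean volume. They consist of regular points by the Bishop--Gromov inequality. Anderson's regularity theorem \cite{A} then gives smooth convergence.
\end{proof}

\begin{lemma}\label{lem:collapse}
Suppose that $\inf_\F\bar W=-\infty$. For every $E>0$ there are $X\in\X$, a sequence {\rm(\ref{eq:seq})} converging to it, and $y\in\Reg$, such that $\N_{\psi_i(y),-1}(1)\le-E+C(n)$ for large $i$.
\end{lemma}

\begin{proof}
Choose flows in $\F$ and points $q_i$ with $\N_{q_i}(\tau_i)\to-\infty$. At time $s_i=t(q_i)-\tau_i$, the set $\{R\le n/\tau_i\}$ has $\nu_{q_i;s_i}$-measure at least $\frac12$. So it contains a point $p_i$ with $D_{s_i}(q_i,p_i)\le C\sqrt{\tau_i}$. By (\ref{eq:N}), $\N_{p_i}(\tau_i)\to-\infty$.

Choose $r_i$ with $\N_{p_i}(r_i^2)=-E$. Since $\N'\ge-n/(2\tau)$, we have $r_i^2/\tau_i\to0$, and hence $r_i^2R(p_i)\to0$. Rescaling $r_i$ to $1$ gives a sequence (\ref{eq:seq}).

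Take a compact $F\subset\Reg$ with $\int_Fv(\cdot,-1)>\frac12$. There are $y_i\in F$ with $D_{-1}(p_i,(\psi_i(y_i),-1))\le C$. Pass to a subsequence with $y_i\to y$ and apply (\ref{eq:N}).
\end{proof}

\begin{proposition}\label{prop:factor}
We have $\inf_\F\bar W=-\infty$ if and only if $\X(\F)$ contains a space $\R^{n-m}\times Y^m$ with $Y$ compact and $m\ge1$.
\end{proposition}

\begin{proof}
On such a space, $K_X(y,y,\tau)\ge c/|B(y,\sqrt\tau)|\ge c'\tau^{-(n-m)/2}$. Lemma \ref{lem:basic}(c) and Proposition \ref{prop:limit}(d) give $\limsup_i\exp\N_{\psi_i(y),-1}(\tau)\le C\tau^{-m/2}$ for every $\tau$. Hence $\inf_\F\bar W=-\infty$.

Conversely, suppose that $\X$ contains no such space. Let $v_k$ be the infimum of the volume ratios $r^{-n}|B(x,r)|$ over $\R^n$ and all members of $\X$ that split off $\R^k$. Clearly $v_n>0$. We show that $v_{k+1}>0$ implies $v_k>0$.

Otherwise there are $X_j=\R^k\times Z_j\in\X$ and points $x_j$ with $|B(x_j,2)|\to0$. Each $Z_j$ is noncompact, so there is a ray from $x_j$ in the $Z_j$ direction. Let $x_j'$ be its point at distance $1$. The tangent cones at $x_j'$ split off $\R^{k+1}$, so the volume ratio at $x_j'$ is at least $v_{k+1}$ in the limit $r\to0$. Since $|B(x_j',1)|\to0$, there are $r_j\to0$ with
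\[
|B(x_j',r_j)|=\tfrac12v_{k+1}r_j^n .
\]
By Lemma \ref{lem:closed}, the spaces $(r_j^{-1}X_j,x_j')$ subconverge to a member of $\X$. The rays converge to a line, so the limit splits off $\R^{k+1}$. It has a ball of volume ratio $\frac12v_{k+1}$, a contradiction.

Thus $v_0>0$. By Lemma \ref{lem:collapse} and (\ref{eq:vol}), $\inf_\F\bar W>-\infty$.
\end{proof}

An $\mathbb F$-limit might fail to see a part of $M_i$ attached through a thin neck. The next lemma deals with this possibility.

\begin{lemma}\label{lem:compact}
If the limit $X$ in Proposition \ref{prop:limit} is compact, then $(M_i,g_{i,-1})$ has finite volume for large $i$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, Lemma \ref{lem:RCD} provides $\chi\in C_c^\infty(\Reg)$ with $0\le\chi\le1$ and $\int(1-\chi+|\nabla\chi|^2)<\varepsilon$. Let $u_i$ solve the heat equation with initial data $\chi_i=\chi\circ\psi_i^{-1}$ at time $-2$. If $\varepsilon$ is small and $i$ is large, then $u_i(p_i)>\frac12$. So $u_i>\frac12$ somewhere at time $-1$.

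Suppose that $u_i(q_i)=\frac12$ with $t(q_i)=-1$. For large $i$, the support of $\chi_i$ has diameter at most $\operatorname{diam}X+1$. It has measure at least $\frac12$ for both $\nu_{p_i;-2}$ and $\nu_{q_i;-2}$. Hence $D_{-2}(p_i,q_i)\le C$, with $C$ independent of $\varepsilon$. Lemma \ref{lem:basic}(b),(c) gives $K(q_i;\cdot,-2)\le C$. By Lemma \ref{lem:basic}(e),
\[
\tfrac14=u_i(q_i)-u_i(q_i)^2\le\int\big(\chi_i-\chi_i^2+2|\nabla\chi_i|^2\big)\,d\nu_{q_i;-2}\le C\varepsilon .
\]
This is false for small $\varepsilon$. Since $M_i$ is connected, $u_i(\cdot,-1)>\frac12$ everywhere. Thus $|M_i|_{-1}\le2\int\chi_i\,dg_{i,-2}<\infty$.
\end{proof}

\section{Estimates on the scalar curvature}

In this section all flows satisfy (A), or all satisfy (B), with fixed constants. In either case $|\Ric|\le\Lambda'R$ for a fixed $\Lambda'$. In case (B), the regular part of every Ricci flat limit is flat.

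Let $X\in\X$ and let $I$ be an open interval. A \emph{linear solution} is a smooth tensor field on $\Reg\times I$ of the following kind.
\begin{itemize}
\item In case (A), it is a symmetric $2$-tensor $h$ with trace $\rho$, such that
\[
\partial_th=\Delta_Lh,\qquad \dv h=\tfrac12d\rho,\qquad h\ge-\lambda\rho g .
\]
Here $\Delta_L$ is the Lichnerowicz Laplacian.
\item In case (B), it is an algebraic curvature tensor $\Theta$ satisfying $\partial_t\Theta=\Delta\Theta$, the second Bianchi identity, and $|\Theta|\le\Lambda\rho$. Here $h_{jl}=\sum_i\Theta_{ijil}$ and $\rho=\tr h$.
\end{itemize}
In both cases $\partial_th=\Delta_Lh$, $\dv h=\frac12d\rho$, and $|h|\le C\rho$. Also $\rho$ is a nonnegative solution of the heat equation on $\Reg$. By the minimality of $P_t$,
\begin{equation}\label{eq:super}
\rho(\cdot,t)\ge P_{t-s}\rho(\cdot,s)\qquad\text{for }s<t.
\end{equation}
The Gaussian lower bound then shows that $\rho$ is locally integrable on $X\times I$. We call $\rho$ \emph{locally bounded} if it is bounded on the regular part of a neighborhood of each point of $X\times I$.

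\begin{proposition}\label{prop:linear}
For every linear solution, $\rho$ is locally bounded.
\end{proposition}

\begin{proof}
For $z=(x,t)$, put
\[
P(z,r)=B(x,r)\times(t-r^2,t+r^2),\qquad \omega(z,r)=r^{-n-2}\int_{P(z,r)}\rho .
\]
Call a set \emph{negligible} if, for every $\varepsilon>0$, it is covered by countably many cylinders $P(z_j,r_j)$ with $r_j<\varepsilon$ and $\sum r_j^n\omega(z_j,2r_j)<\varepsilon$. A countable union of negligible sets is negligible.

\begin{claim}\label{c1}
The set of $z\in\Sing\times I$ with $\limsup_{r\to0}r\,\omega(z,r)<\infty$ is negligible.
\end{claim}

This set is the union over $l\in\mathbb N$ of the sets on which $\omega(z,r)\le l/r$ for all $r\le1/l$. Each of them has parabolic Hausdorff dimension at most $n-2$. So it is covered by cylinders centered on it with $\sum r_j^{n-1}$ arbitrarily small. This proves the claim.

\begin{claim}\label{c2}
If $P(z,r)\Subset X\times I$ and $P(z,r)\cap(\Sing\times I)$ is negligible, then
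\[
\rho\le C(n)\,\frac{r^n}{|B(x,r)|}\,\omega(z,r)\qquad\text{on the regular part of }P(z,r/4).
\]
\end{claim}

Let $\xi$ be a cutoff function supported in $P(z,r)$ and equal to $1$ on $P(z,r/2)$, with $r|\nabla\xi|+r^2(|\partial_t\xi|+|\Delta\xi|)\le C$. Cover the compact set $\operatorname{supp}\xi\cap(\Sing\times I)$ by finitely many cylinders as in the definition, each of which meets this set. Choose $\eta_j$ with the corresponding derivative bounds, equal to $0$ on $P(z_j,r_j)$ and to $1$ outside $P(z_j,2r_j)$. Then $\eta=\min_j\eta_j$ satisfies, in the sense of distributions,
\[
|\nabla\eta|+|\partial_t\eta|+\Delta\eta\le C\sum_jr_j^{-2}\mathbf 1_{P(z_j,2r_j)} .
\]
Fix a regular point $(y,t_0)\in P(z,r/4)$ and let $G=K_X(y,\cdot,t_0-t)$. For small $\varepsilon$, we have $\eta=1$ in a fixed neighborhood of $(y,t_0)$. The functions $G$ and $|\nabla G|$ are bounded outside that neighborhood. Therefore
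\[
\rho(y,t_0)=\iint_{t<t_0}\rho\,(\partial_t+\Delta)(\eta\xi G)\le\iint_{t<t_0}\rho\,|(\partial_t+\Delta)(\xi G)|+C(y,t_0,r)\,\varepsilon .
\]
The Gaussian bounds give $|(\partial_t+\Delta)(\xi G)|\le Cr^{-2}|B(x,r)|^{-1}$. Letting $\varepsilon\to0$ proves the claim.

\begin{claim}\label{c3}
Suppose that $\rho$ is unbounded near $z_0$. Then there are points $z=(x,t)$ arbitrarily close to $z_0$ such that some tangent cone at $x$ carries a linear solution which is not locally bounded.
\end{claim}

By Claims \ref{c1} and \ref{c2}, there are points $z$ arbitrarily close to $z_0$ with $\limsup_{r\to0}r\,\omega(z,r)=\infty$. Fix such a $z$ and a small $r_0$. Choose $r_j\to0$ with $r\,\omega(z,r)\le r_j\,\omega(z,r_j)$ for all $r\in[r_j,r_0]$. Translate $t$ to $0$, rescale $r_j$ to $1$, and multiply the solution by a constant so that $\omega(z,1)=1$. The new solutions satisfy $\omega(z,s)\le1/s$ for $1\le s\le r_0/r_j$.

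By Lemma \ref{lem:closed} and interior estimates, they subconverge to a linear solution on a tangent cone, defined for all times. Its trace $\rho'$ satisfies $\omega(z,s)\le1/s$ for all $s\ge1$. By (\ref{eq:super}) and the Gaussian lower bound, the rescaled traces are at least $c>0$ on the regular part of the unit ball at time $2$. Hence $\rho'\not\equiv0$. If $\rho'$ were locally bounded, Claims \ref{c1} and \ref{c2} with $r\to\infty$ would give $\rho'\equiv0$. This proves the claim.

\medskip
Suppose now that the proposition fails. Let $k$ be maximal such that some $X=\R^k\times Z\in\X$ carries a linear solution which is not locally bounded. By Claim \ref{c3}, we may assume that $Z$ is a cone with vertex $o$. Tangent cones at points outside the spine $\R^k\times\{o\}$ split off $\R^{k+1}$. So, by Claim \ref{c3} again, $\rho$ is locally bounded away from the spine. The spine must therefore contain a singular point, and then all its points are singular. Thus $m:=n-k\ge4$.

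Let $y=(y_a)$ be the coordinates on $\R^k$, let $r$ be the radial function of $Z$, and let $V=r\partial_r$. On the regular part of $Z$ we have $\nabla V=\mathrm{Id}$ and $\Rm(V,\cdot,\cdot,\cdot)=0$. For $\phi\in C_c^\infty(\R^k\times I)$ and a function $f$, put
\[
[f](r)=[f]_\phi(r)=\iint\phi(y,t)\int_\Sigma f(y,r\vartheta,t)\,d\vartheta\,dy\,dt,
\]
where $\Sigma$ is the link of $Z$.

We shall integrate identities of the form $\partial_tA_0+\dv A_1+\Delta A_2+A_3=0$ against test functions $\phi(y,t)\zeta(r)$ supported in $\{r>0\}$. The $A_i$ will be locally bounded there, and then the singular set contributes nothing. To see this, cover the relevant part of $\Sing$ by balls with $\sum r_j^{n-2}$ small, and form a spatial cutoff $\eta=\min\eta_j$ as above. Both $\int|\nabla\eta|$ and the positive part of the measure $\Delta\eta$ are small. The negative part is also small, because $\Delta\eta$ has total mass zero.

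Let $u$ be a solution of the heat equation with $|u|\le C\rho$. Then
\[
(r^{m-1}[u]_\phi')'=r^{m-1}[u]_{-\partial_t\phi-\Delta\phi},
\]
and the right side is integrable near $r=0$. So there is a number $a(u)$, depending on $\phi$, such that as $r\to0$
\begin{equation}\label{eq:pole}
[u]=a(u)r^{2-m}+o(r^{2-m}),\qquad r[u]'=(2-m)a(u)r^{2-m}+o(r^{2-m}).
\end{equation}
Taking $u=\rho$, we see that $[f]_\phi=O(r^{2-m})$ for every $\phi$ and every $f$ with $|f|\le C\rho$. The same holds for the $y$- and $t$-derivatives of such an $f$, after integration by parts.

\begin{claim}\label{c4}
Let $\gamma$ be a symmetric $2$-tensor tangent to $Z$, depending on $(y,t)$, with $\partial_t\gamma=\Delta_L\gamma$ on $\Reg\times I$. Suppose that
\[
\dv_Z\gamma=d_Zu+\sum_a\partial_{y_a}\xi_a,
\]
where $u$ solves the heat equation and $|\gamma|+|u|+\sum_a|\xi_a|\le C\rho$. Then $a(\tr\gamma)=m\,a(u)$.
\end{claim}

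Put $w=\gamma(V,V)$, $\alpha=a(u)$, and $\beta=a(\tr\gamma)$. We have
\begin{align*}
\dv_Z(\gamma(V,\cdot))&=Vu+\tr\gamma+\sum_a\partial_{y_a}\xi_a(V),\\
\Delta_Zw&=(\partial_t-\Delta_y)w+4Vu+2\tr\gamma+4\sum_a\partial_{y_a}\xi_a(V).
\end{align*}
The curvature term of $\Delta_L$ is absent from the second identity because $\Rm(V,\cdot,\cdot,\cdot)=0$. After applying $[\,\cdot\,]$, the terms with $y$- or $t$-derivatives are $O(r^{3-m})$. By (\ref{eq:pole}),
\begin{align}
(r^{m-2}[w])'&=\big((2-m)\alpha+\beta\big)r+o(r),\label{eq:o1}\\
(r^{m-1}[w]')'&=\big(4(2-m)\alpha+2\beta\big)r+o(r).\label{eq:o2}
\end{align}
Since $r^{m-2}[w]=O(r^2)$, integrating (\ref{eq:o1}) gives $r^{m-2}[w]=\frac12((2-m)\alpha+\beta)r^2+o(r^2)$. Inserting this in (\ref{eq:o1}) yields
\[
r^{m-1}[w]'=\tfrac{4-m}2\big((2-m)\alpha+\beta\big)r^2+o(r^2).
\]
Comparing with the integral of (\ref{eq:o2}), we obtain
\[
\tfrac{4-m}2\big((2-m)\alpha+\beta\big)=2(2-m)\alpha+\beta .
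\]
This is $(m-2)(\beta-m\alpha)=0$, which proves the claim.

\medskip
Let $\sigma=\sum_ah(\partial_{y_a},\partial_{y_a})$, which solves the heat equation. Apply Claim \ref{c4} to the restriction of $h$ to the $Z$ directions, with $u=\rho/2$. This gives $a(\rho)-a(\sigma)=\frac m2a(\rho)$, that is,
\begin{equation}\label{eq:poho}
a(\sigma)=-\tfrac{m-2}2\,a(\rho).
\end{equation}
Take $\phi\ge0$, so that $a(\rho)\ge0$.

In case (A) we have $\sigma\ge-k\lambda\rho$, and $k\lambda\le(n-4)\lambda<1\le\frac{m-2}2$. So (\ref{eq:poho}) forces $a(\rho)=0$.

In case (B), use indices $i,j,l$ for $Z$ and $a,b$ for $\R^k$. Put $\gamma_{jl}=\sum_a\Theta_{ajal}$ and $\sigma'=\sum_{a,b}\Theta_{abab}$, so that $\sigma=\tr\gamma+\sigma'$. The second Bianchi identity gives
\[
\nabla_i\gamma_{jl}-\nabla_j\gamma_{il}=-\sum_a\partial_{y_a}\Theta_{jial},\qquad
\nabla_i\sigma'=-\sum_{a,b}\big(\partial_{y_a}\Theta_{biab}+\partial_{y_b}\Theta_{iaab}\big).
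\]
Tracing the first equation over $i=l$ shows that Claim \ref{c4} applies to $\gamma$ with $u=\tr\gamma$. Hence $a(\tr\gamma)=0$. By the second equation, the claim applies to the zero tensor with $u=\sigma'$. Hence $a(\sigma')=0$. So $a(\sigma)=0$, and (\ref{eq:poho}) again gives $a(\rho)=0$.

In both cases, therefore, $\int_{\{r<2s\}}\phi\rho=o(s^2)$ as $s\to0$, for every $\phi\ge0$. Covering compact parts of $\R^k\times\{o\}\times I$ by cylinders of radius $s$ with bounded overlap, we see that this set is negligible. The rest of $\Sing\times I$ is negligible by Claim \ref{c1}. By Claim \ref{c2}, $\rho$ is locally bounded. This is a contradiction.
\end{proof}

\textbf{Remark.} The restriction on $\lambda$ is sharp for Proposition \ref{prop:linear}. For $n\ge5$, the tensor $h=r^{-2}\big(\frac12g_{\R^4}-\frac1{n-4}g_{\R^{n-4}}\big)$ on $\R^{n-4}\times\R^4/\mathbb Z_2$ satisfies the equations of case (A) with $(n-4)\lambda=1$. Its trace is $r^{-2}$.

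\bigskip

We now return to smooth flows. Let $A_n$ be the dimensional constant fixed in the next proof. Call a point $q$ \emph{$(\delta,r)$-controlled} if there is a point $p$ with
\[
t(p)=t(q)+r^2,\qquad D_{t(q)-r^2}(p,q)\le A_nr,\qquad r^2R(p)\le\delta .
\]

\begin{lemma}\label{lem:step}
Consider a sequence {\rm(\ref{eq:seq})} with $R(p_i)\le\delta_i$, where $0<\delta_i\to0$. Suppose that $t(q_i)=-1$ and $D_{-T}(p_i,q_i)\le A$ for fixed $T>1$ and $A$. Then there is $\theta\in(0,\frac12]$ such that, along a subsequence, $q_i$ is $(\delta_i,\theta)$-controlled.
\end{lemma}

\begin{proof}
Pass to a limit $X$. By (\ref{eq:R}) and the positivity of $v$, the functions $\delta_i^{-1}R\circ\psi_i$ are locally bounded in $L^1$ on $\Reg\times(-\infty,0)$. Consider $\delta_i^{-1}\Ric$ in case (A), and $\delta_i^{-1}\Rm$ in case (B). These tensors are bounded by a multiple of $\delta_i^{-1}R$, and they solve linear parabolic equations with smoothly converging coefficients. So they subconverge locally smoothly to a linear solution. In particular $\delta_i^{-1}R\circ\psi_i\to\rho$.

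Next we locate $q_i$. Choose $\chi\in C_c^\infty(\Reg)$ with $0\le\chi\le1$ and $\int\chi\,v(\cdot,-T-1)>\frac12$. Let $u_i$ and $u$ be the heat flows of $\chi\circ\psi_i^{-1}$ and $\chi$ starting at time $-T-1$. By Lemma \ref{lem:basic}(d), $u_i(q_i)\ge2c_0$ for some $c_0>0$ and all large $i$. By the Gaussian upper bound, there is a bounded set $B\subset X$ that contains $\{u(\cdot,s)\ge c_0/2\}$ for all $s\in[-2,-1]$.

Comparison with Dirichlet solutions on compact domains gives $\liminf u_i\circ\psi_i\ge u$. On the other hand, $\int u_i\,dg_{i,s}\le\int\chi+o(1)=\int u+o(1)$. Hence, at each time $s$, we have $u_i\circ\psi_i\to u$ in $L^1_{\rm loc}(\Reg)$. Moreover, for compact $F\subset\Reg$,
\begin{equation}\label{eq:tight}
\limsup_{i\to\infty}\int_{M_i\setminus\psi_i(F)}u_i\,dg_{i,s}\le\int_{\Reg\setminus F}u\,dg .
\end{equation}
Fix $\tau\in(0,1)$ and put $s=-1-\tau$. The set $\{u_i\ge c_0\}$ has $\nu_{q_i;s}$-measure at least $c_0$. The density of this measure is at most $C(\tau)$, by Lemma \ref{lem:basic}(b),(c). By (\ref{eq:tight}) and the $L^1_{\rm loc}$ convergence, there is thus a compact set $F'\subset B\cap\Reg$ with $\nu_{q_i;s}(\psi_i(F'))\ge c_0/2$ for large $i$. By Lemma \ref{lem:basic}(a), after passing to a subsequence we find $y\in F'$ with
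\begin{equation}\label{eq:loc}
D_s\big(q_i,(\psi_i(y),s)\big)\le C(n)\sqrt{\tau/c_0}.
\end{equation}
The set $B$ and the number $c_0$ do not depend on $\tau$.

By Proposition \ref{prop:linear}, $\rho\le C_0$ on $(B\cap\Reg)\times[-1,-\frac34]$ for some $C_0$. Choose $\theta\le\frac12$ with $\theta^2(C_0+1)\le1$. Then choose $\tau\le\theta^2$ so that the right side of (\ref{eq:loc}) is at most $\theta$. Put $p_i'=(\psi_i(y),-1+\theta^2)$. For large $i$ we have $\theta^2R(p_i')\le\delta_i$.

The measure $K_X(y,\cdot,\theta^2+\tau)\,dg$ gives mass greater than $\frac12$ to $B(y,C(n)\theta)$. By Proposition \ref{prop:limit}(d) and Lemma \ref{lem:basic}(a), $D_s(p_i',(\psi_i(y),s))\le C'(n)\theta$ for large $i$. With $A_n=C'(n)+1$ we conclude that
\[
D_{-1-\theta^2}(p_i',q_i)\le D_s(p_i',q_i)\le A_n\theta .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:scalar}
Consider a sequence {\rm(\ref{eq:seq})}. If $-T<t(q_i)\le-1$ and $D_{-T}(p_i,q_i)\le A$ for fixed $T$ and $A$, then $R(q_i)\to0$.
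\end{proposition}

\begin{proof}
\emph{Step 1.} For every $E$ there are $\delta_0,\theta_0>0$ with the following property. If $\N_q(r^2)\ge-E$ and $q$ is $(\delta,r)$-controlled with $0<\delta\le\delta_0$, then $q$ is $(\delta,\theta r)$-controlled for some $\theta\in[\theta_0,\frac12]$.

Indeed, take counterexamples for $\delta_0=\theta_0=1/i$ and rescale $r$ to $1$. The controlling points have bounded entropy by (\ref{eq:N}). Lemma \ref{lem:step} with $T=2$ gives a contradiction.

\emph{Step 2.} Suppose that $R(q_i)\ge\varepsilon>0$ along a subsequence. Let $L=1+\sqrt{H_n}$. For a point $q$ with $Q=R(q)>0$, call $q'$ a \emph{successor} of $q$ if
\[
R(q')>2Q,\qquad t(q)-Q^{-1}\le t(q')\le t(q),\qquad D_{t(q)-Q^{-1}}(q,q')\le LQ^{-1/2}.
\]
Starting at $q_i$, pass to successors as long as possible. The times decrease by at most $2/\varepsilon$ in total, so the curvature bound forces the process to stop. The total displacement, measured by $D_{t(q_i)-2/\varepsilon}$, is at most $4L\varepsilon^{-1/2}$.

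After enlarging $T$ and $A$, we may therefore assume that $q_i$ has no successor. After a bounded rescaling, we may also assume that $t(q_i)=-1$. Put $Q_i=R(q_i)\ge\varepsilon$.

\emph{Step 3.} There is $\beta=\beta(n,\Lambda')\in(0,1]$ such that, if $q$ has no successor and $Q=R(q)$, then
\begin{equation}\label{eq:mass}
\nu_{q;\,t(q)-\beta/Q}\big(\{R\ge Q/4\}\big)\ge\tfrac18 .
\end{equation}
To prove this, normalize $Q=1$ and $t(q)=0$. Let $z$ be a center of $q$ at time $-\beta$, and let $b$ solve the heat equation with $b(\cdot,-\beta)=d_{-\beta}(z,\cdot)$. Then $b(q')=D_{-\beta}(q',(z,-\beta))$ and $b(q)\le\sqrt{H_n\beta}$.

On $\Omega=\{b\le1\}\subset M\times[-\beta,0]$ we have $D_{-1}(q,\cdot)\le L$. So $R\le2$ and $\Box R\le8\Lambda'^2$ there. The function
\[
w=R-2b-8\Lambda'^2(t+\beta)
\]
is a subsolution on $\Omega$ and is nonpositive on $\{b=1\}$. Hence $w_+\mathbf 1_\Omega$ is a bounded continuous subsolution on $M\times[-\beta,0]$. For small $\beta$ we obtain
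\[
\tfrac12\le w(q)\le\int\min\{R,2\}\,d\nu_{q;-\beta},
\]
which implies (\ref{eq:mass}).

\emph{Step 4.} Let $\delta_i=R(p_i)+1/i$. By Lemma \ref{lem:step}, along a subsequence $q_i$ is $(\delta_i,\theta)$-controlled for a fixed $\theta$. By (\ref{eq:N}), $\N_{q_i}(r^2)$ is uniformly bounded below for $r\le1$. Apply Step 1 repeatedly, and stop at the first scale $r_i$ with $r_i^2Q_i\le\beta/2$. Then $q_i$ is $(\delta_i,r_i)$-controlled by some point $p_i'$, and
\[
r_i^2Q_i\ge c:=\min\{\theta^2\varepsilon,\ \theta_0^2\beta/2\}.
\]
Put $s_i=-1-\beta/Q_i$. Apply Lemma \ref{lem:basic}(d), with $s=s_i$ and $s'=-1-r_i^2$, to the heat flow of the indicator function of $\{R(\cdot,s_i)\ge Q_i/4\}$. By (\ref{eq:mass}), this set has $\nu_{p_i';s_i}$-measure at least $c'>0$, with $c'$ independent of $i$. By (\ref{eq:R}),
\[
\delta_i\ge r_i^2R(p_i')\ge\tfrac14c'r_i^2Q_i\ge\tfrac14cc' .
\]
This contradicts $\delta_i\to0$.
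\end{proof}

\section{Proof of the main theorems}

As recalled in the introduction, bounded entropy implies both kinds of noncollapsing. So in Theorems \ref{thm:main} and \ref{thm:four} it remains to bound the entropy.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix the constants. Let $\F$ consist of all strongly $\kappa$-noncollapsed flows satisfying (A), or of all weakly $\kappa$-noncollapsed flows satisfying (B). The second choice also covers strong noncollapsing under (B), since strong noncollapsing implies weak noncollapsing up to a dimensional factor in $\kappa$.

Suppose that $\inf_\F\bar W=-\infty$. Apply Lemma \ref{lem:collapse} with $E$ large and put $x_i=\psi_i(y)$. By Lemma \ref{lem:basic}(c),
\begin{equation}\label{eq:small}
|B_{-1}(x_i,1)|\le C(n)e^{-E}<\kappa .
\end{equation}
By Proposition \ref{prop:limit}(b) and Lemma \ref{lem:basic}(a), $D_s(p_i,(x_i,s))$ is bounded uniformly in $i$ and in $s\in[-2,-1]$. Proposition \ref{prop:scalar} therefore shows that $R\to0$ uniformly on
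\[
\bigcup_{s\in[-2,-1]}B_s(x_i,2)\times\{s\}.
\]
In case (A), this and (\ref{eq:small}) contradict strong noncollapsing.

In case (B), $|\Rm|\to0$ uniformly on the same set. By the usual distortion estimate for lengths, that set contains $B_{-1}(x_i,1)\times[-2,-1]$ for large $i$. So (\ref{eq:small}) contradicts weak noncollapsing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The first assertion is Proposition \ref{prop:factor} for a family with one member.

If $Y$ is smooth, the flows converge smoothly on every compact subset of $X=\R^{n-m}\times Y$, and $R\to0$ there. Strong $\kappa$-noncollapsing then gives $|B(y,r)|\ge\kappa r^n$ for all $r$. This is impossible because $m\ge1$. If $Y$ is a flat manifold, weak noncollapsing gives the same contradiction.

Finally, a singular point of $Y$ would give a singular set of dimension at least $n-m$ in $X$. So if $m\le3$, then $Y$ is smooth and Ricci flat, and hence flat.
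\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $\F$ consist of all weakly $\kappa$-noncollapsed flows on noncompact four-manifolds. If $\inf_\F\bar W=-\infty$, Proposition \ref{prop:factor} gives a limit $\R^{4-m}\times Y^m$ with $Y$ compact. The preceding proof shows that $m=4$, so the limit is compact. By Lemma \ref{lem:compact}, some member of $\F$ has a time slice of finite volume. But such a slice is complete and noncompact, and its unit balls have a uniform lower volume bound by bounded curvature and noncollapsing. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
In this proof $c$ and $C$ are dimensional. We first show that
\begin{equation}\label{eq:local}
\text{(\ref{eq:mean})}\quad\Longrightarrow\quad|B_t(x,r)|\ge c\,e^{\N_{x,t}(r^2)}r^n ,
\end{equation}
using Perelman's halving argument. Write $B(s)=B_t(x,s)$. Let $s$ be the first of $r,r/2,r/4,\dots$ with $|B(s/2)|\ge3^{-n}|B(s)|$. Then $r^{-n}|B(r)|\ge s^{-n}|B(s)|$. Apply Lemma \ref{lem:sobolev} at scale $s$ to a normalized cutoff function for $B(s/2)\subset B(s)$. The gradient and curvature terms are at most $C$, and $-\int\varphi^2\log\varphi^2\le\log|B(s)|$ by Jensen's inequality. Hence
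\[
\log\big(s^{-n}|B(s)|\big)\ge\N_{x,t}(s^2)-C\ge\N_{x,t}(r^2)-C.
\]
This proves (\ref{eq:local}), and so $\kappa_*\ge ce^{\bar W}$.

For the other inequality, fix a point $p$ and a scale. Normalize $t(p)=0$ and the scale to $1$, and put $N=\N_p(1)$. It suffices to show that $\kappa_*\le Ce^N$.

For $t\in[-3,-1]$, let $B_t$ be the ball of radius $\sqrt{6H_n}$ about a center of $p$ at time $t$. Let $B_t'$ be the concentric ball whose radius is larger by $1$. Since $\nu_{p;t}(B_t)\ge\frac12$, Lemma \ref{lem:basic}(b),(c) gives
\[
ce^N\le|B_t|\le|B_t'|\le Ce^N .
\]
Let $u$ be the heat flow of $\mathbf 1_{B_{-3}}$ starting at time $-3$. Then $u(p)\ge\frac12$. By Lemma \ref{lem:basic}(d), $u(\cdot,t)\ge c$ on $B_t'$ for $t\in[-2,-1]$. Since $\int_{-3}^0\int Ru\,dg_t\,dt\le|B_{-3}|$, there is a time $t\in[-2,-1]$ with
\begin{equation}\label{eq:avg}
\int_{B_t'}R\,dg_t\le C|B_t| .
\end{equation}

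We work at this time. Let $L\ge1$, and call $x\in B_t$ \emph{bad} if (\ref{eq:mean}) fails at $x$ for $r=L^{-1/2}$. By (\ref{eq:avg}), the points of $B_t$ with $R\ge L$ have volume at most $C|B_t|/L$. For any other bad point $x$, there is a first radius $s\le L^{-1/2}$ at which $\fint_{B_t(x,s)}R=L$. Then (\ref{eq:mean}) holds at $x$ with $r=s$. By Lemma \ref{lem:basic}(c) and (\ref{eq:local}),
\[
|B_t(x,5s)|\le Ce^{\N_{x,t}(s^2)}s^n\le C|B_t(x,s)|=\frac CL\int_{B_t(x,s)}R\,dg_t .
\]
The Vitali covering lemma and (\ref{eq:avg}) show that the bad points have total volume at most $C|B_t|/L$. For a large dimensional $L$, some $x\in B_t$ is therefore not bad. At this point,
\[
\kappa_*L^{-n/2}\le|B_t(x,L^{-1/2})|\le|B_t'|\le Ce^N .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHT} L. Ambrosio, S. Honda, D. Tewodrose, Short-time behavior of the heat kernel and Weyl's law on $\mathrm{RCD}^*(K,N)$ spaces, Ann. Global Anal. Geom. 53 (2018).
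\bibitem{A} M. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, Invent. Math. 102 (1990).
\bibitem{B1} R. Bamler, Entropy and heat kernel bounds on a Ricci flow background, arXiv:2008.07093.
\bibitem{B2} R. Bamler, Compactness theory of the space of super Ricci flows, Invent. Math. 233 (2023).
\bibitem{B3} R. Bamler, Structure theory of non-collapsed limits of Ricci flows, arXiv:2009.03243.
\bibitem{B4} R. Bamler, On the fundamental group of non-collapsed ancient Ricci flows, arXiv:2110.02254.
\bibitem{CMZ1} P.-Y. Chan, Z. Ma, Y. Zhang, Ancient Ricci flows with asymptotic solitons, arXiv:2106.06904.
\bibitem{CMZ2} P.-Y. Chan, Z. Ma, Y. Zhang, A local Sobolev inequality on Ricci flow and its applications, arXiv:2111.05517.
\bibitem{DG} G. De Philippis, N. Gigli, Non-collapsed spaces with Ricci curvature bounded from below, J. \'Ec. polytech. Math. 5 (2018).
\bibitem{DW} Y. Deng, Guohao Wang, Classification of cohomogeneity one steady gradient Ricci solitons in dimension four and five, arXiv:2611.08206.
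\bibitem{DWZ} Y. Deng, Ganqi Wang, Y. Zhang, Ancient Ricci flows with nonnegative Ricci curvature, arXiv:2603.28014.
\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, Invent. Math. 201 (2015).
\bibitem{G} N. Gigli, The splitting theorem in non-smooth context, arXiv:1302.5555.
\bibitem{GM} A. Grigor'yan, J. Masamune, Parabolicity and stochastic completeness of manifolds in terms of the Green formula, J. Math. Pures Appl. 100 (2013).
\bibitem{HN} H.-J. Hein, A. Naber, New logarithmic Sobolev inequalities and an $\varepsilon$-regularity theorem for the Ricci flow, Comm. Pure Appl. Math. 67 (2014).
\bibitem{H} S. Honda, Bakry--\'Emery conditions on almost smooth metric measure spaces, Anal. Geom. Metr. Spaces 6 (2018).
\bibitem{JLZ} R. Jiang, H. Li, H. Zhang, Heat kernel bounds on metric measure spaces and some applications, Potential Anal. 44 (2016).
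\bibitem{LW} Y. Li, B. Wang, On the tangent flows of noncollapsed Ricci flow limit spaces, arXiv:2610.05204.
\bibitem{MZ} Z. Ma, Y. Zhang, Perelman's entropy on ancient Ricci flows, arXiv:2101.01233.
\bibitem{MN} A. Mondino, A. Naber, Structure theory of metric measure spaces with lower Ricci curvature bounds, J. Eur. Math. Soc. 21 (2019).
\bibitem{P} G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.
\bibitem{T} P. Topping, Diameter control under Ricci flow, Comm. Anal. Geom. 13 (2005).
\bibitem{Z1} Y. Zhang, Entropy, noncollapsing, and a gap theorem for ancient solutions to the Ricci flow, arXiv:1702.05118.
\bibitem{Z2} Y. Zhang, On equivalence between noncollapsing and bounded entropy for ancient solutions to the Ricci flow, arXiv:1705.07240.
\end{thebibliography}

\end{document}
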